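# Contravariantly finite resolving subcategories over arbitrary commutative noetherian rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the contravariantly finite resolving subcategories of finitely generated modules over every commutative noetherian ring. The previous classifications, due to Takahashi and to Mifune and Tanigawa, concern henselian local rings. We also prove that a Cohen–Macaulay local ring admits right approximations by maximal Cohen–Macaulay modules if and only if its formal fibres are Gorenstein, if and only if its henselization has a canonical module.

## 1. Introduction

Rings are commutative noetherian and modules are finitely generated, apart from endomorphism rings and local cohomology modules. A full subcategory $\mathcal X\subseteq\operatorname{mod}R$ is *resolving* if it contains $R$ and is closed under direct summands, extensions and kernels of epimorphisms. A (right) *$\mathcal X$-approximation* of $M$ is a map $X\to M$ with $X\in\mathcal X$ through which every map from an object of $\mathcal X$ to $M$ factors. If every module has one, $\mathcal X$ is *contravariantly finite*.

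We write $\operatorname{proj}R$ for the projective modules and $\operatorname{CM}(R)$ for the modules all of whose localizations are maximal Cohen–Macaulay (MCM). The zero module counts as MCM.

### Previous results

- Auslander and Buchweitz [AB] proved that $\operatorname{CM}(R)$ is contravariantly finite when $R$ is Cohen–Macaulay local with a canonical module.
- Takahashi [T1] proved that over a henselian Gorenstein local ring the contravariantly finite resolving subcategories are $\operatorname{proj}R$, $\operatorname{CM}(R)$ and $\operatorname{mod}R$.
- In 2026, Mifune and Tanigawa [MT] removed the Gorenstein hypothesis. Over a henselian local ring, such a subcategory is $\operatorname{proj}R$, $\operatorname{mod}R$, or $\operatorname{CM}(R)$ with $R$ Cohen–Macaulay. They also treated subcategories of finite type over any local ring.

To my knowledge, [MT] is the best previous result. It does not classify these subcategories over non-henselian or non-local rings. Even for henselian rings, it does not decide when $\operatorname{CM}(R)$ occurs in the absence of a canonical module. We settle all three questions.

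### New results

Let $\operatorname{Spec}^+R$ be the set of primes of positive height and $\operatorname{Sing}R$ the singular locus. Call $T\subseteq U\subseteq\operatorname{Spec}R$ *saturated in $U$* if $\mathfrak p\in T\Leftrightarrow\mathfrak q\in T$ whenever $\mathfrak p\subseteq\mathfrak q$ both lie in $U$.

A pair $(P,Q)$ of sets of primes is *compatible* if:

- $P$ is saturated in $\operatorname{Spec}^+R$, and $Q$ is saturated in $\operatorname{Sing}R$;
- $P\cap\operatorname{Sing}R\subseteq Q$;
- $R_\mathfrak q$ is Cohen–Macaulay for all $\mathfrak q\in Q\setminus P$.

For such a pair put
$$
\mathcal L_\mathfrak q=\begin{cases}\operatorname{mod}R_\mathfrak q&\mathfrak q\in P,\\ \operatorname{CM}(R_\mathfrak q)&\mathfrak q\in Q\setminus P,\\ \operatorname{proj}R_\mathfrak q&\text{otherwise,}\end{cases}
\qquad
\mathcal X(P,Q)=\{M\mid M_\mathfrak q\in\mathcal L_\mathfrak q\text{ for all }\mathfrak q\}.
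$$
A compatible pair is *admissible* if it satisfies two further conditions.

**(G1)** For each $\mathfrak q\in Q\setminus P$, the formal fibres of $R_\mathfrak q$ are Gorenstein.

**(G2)** For each $\mathfrak p\in\operatorname{Spec}^+R\setminus P$ there is $f\notin\mathfrak p$ such that $(R/\mathfrak p)_\mathfrak q$ is Gorenstein for all $\mathfrak q\in Q\cap V(\mathfrak p)$ with $f\notin\mathfrak q$.

Both conditions are automatic for excellent rings.

**Theorem A.** *Let $R$ be any commutative noetherian ring. Then $(P,Q)\mapsto\mathcal X(P,Q)$ is a bijection from the admissible pairs to the contravariantly finite resolving subcategories of $\operatorname{mod}R$.*

**Theorem B.** *For a Cohen–Macaulay local ring $(R,\mathfrak m,k)$ the following are equivalent.*

1. *$\operatorname{CM}(R)$ is contravariantly finite.*
2. *$k$ has a $\operatorname{CM}(R)$-approximation.*
3. *The formal fibres of $R$ are Gorenstein.*
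4. *The henselization $R^h$ has a canonical module.*

Condition (4) was known for excellent rings, by Hinich [Hi] and Rotthaus [Ro] together with Popescu's approximation theorem. For dimension one see [FFGR]. Our proof does not use Artin approximation.

**Corollary C.** *Let $R$ be any local ring. If $R$ is Cohen–Macaulay with Gorenstein formal fibres, its contravariantly finite resolving subcategories are exactly $\operatorname{proj}R$, $\operatorname{CM}(R)$ and $\operatorname{mod}R$. Otherwise they are exactly $\operatorname{proj}R$ and $\operatorname{mod}R$.*

**Corollary D.** *Let $R$ be a domain of dimension at least two, finitely generated over a field. Let $c$ be the number of connected components of $\operatorname{Sing}R$ contained in the Cohen–Macaulay locus. Then $\operatorname{mod}R$ has exactly $2^c+1$ contravariantly finite resolving subcategories.*

Sections 2 and 3 determine the possible localizations of a contravariantly finite resolving subcategory. Section 4 constructs global modules from local ones. Sections 5 and 6 prove Theorems B and A. For other classifications of resolving subcategories by data on the spectrum, see [DT].

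## 2. Approximations and flat base change

We write $N\mid M$ if $N$ is isomorphic to a direct summand of $M$. A statement holds *for general* $\mathfrak q\in V(\mathfrak r)$ if it holds on a nonempty open subset of $V(\mathfrak r)$. We use the following standard facts.

**(F1)** Let $N\ne0$ be a module over a local ring $(S,\mathfrak n,\ell)$. Then $\operatorname{id}N=\sup\{i\mid\operatorname{Ext}^i(\ell,N)\ne0\}$. If this is finite, then $S$ is Cohen–Macaulay, and for $M\ne0$,
$$\sup\{i\mid \operatorname{Ext}^i(M,N)\neq0\}=\operatorname{depth}S-\operatorname{depth}M.$$
See [BH, 3.1.14, 3.1.24, 9.6.2, 9.6.4].

**(F2)** Let $A\to B$ be flat and local, with closed fibre $F$. If $N\neq0$ and $\operatorname{id}_B(B\otimes N)<\infty$, then $F$ is Gorenstein [FT]. If $F$ is Gorenstein and $A$ is Cohen–Macaulay with canonical module $\omega_A$, then $B\otimes\omega_A$ is a canonical module of $B$ [BH, 3.3.14].

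**(F3)** The henselization $R^h$ of a local ring $R$ is noetherian and faithfully flat over $R$, with the same completion. It is a filtered colimit of local $R$-algebras $S=(R[z]/(f))_\mathfrak n$ with $S^h=R^h$. Here $f$ is monic and $\mathfrak n$ is a maximal ideal not containing $f'(z)$ [Ra, V, VIII].

**(F4)** Over a henselian local ring $S$, indecomposable modules have local endomorphism rings [LW, Chapter 1]. Moreover, each $v\in\operatorname{End}_S(N)$ gives a $v$-stable decomposition $N=N_1\oplus N_0$, with $v$ bijective on $N_1$ and $1-v$ bijective on $N_0$. Indeed, the finite commutative algebra $S[v]$ is a product of local rings.

Let $\mathcal X\subseteq\operatorname{mod}R$ be closed under finite sums and summands, and let $R\to S$ be flat. Write $\mathcal X_S$ for the category of summands of modules $S\otimes X$ with $X\in\mathcal X$, and put $\mathcal X_\mathfrak p=\mathcal X_{R_\mathfrak p}$.

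**Lemma 2.1.** *Let $\varphi:X\to M$ with $X\in\mathcal X$.*

(a) *If $\varphi$ is an $\mathcal X$-approximation, then $S\otimes\varphi$ is an $\mathcal X_S$-approximation. The converse holds if $S$ is faithfully flat. Also, $\varphi$ is an approximation if every $\varphi_\mathfrak p$ is.*

(b) *If $S\otimes M$ has an $\mathcal X_S$-approximation, it has one of the form $S\otimes\psi$, where $\psi:X'\to M$ and $X'\in\mathcal X$.*

(c) *If $\mathcal X$ is contravariantly finite, then so is each $\mathcal X_\mathfrak p$, and $\mathcal X=\{M\mid M_\mathfrak p\in\mathcal X_\mathfrak p\text{ for all }\mathfrak p\}$.*

*Proof.* (a) For $G\in\mathcal X$, the cokernel of $\operatorname{Hom}(G,\varphi)$ commutes with flat base change.

(b) After adding a summand, the approximation has the form $S\otimes X''\to S\otimes M$ with $X''\in\mathcal X$. Write it as $\sum_{i=1}^n s_i\otimes\psi_i$. It factors through $S\otimes\psi$, where $\psi=(\psi_i):(X'')^n\to M$.

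(c) The first assertion follows from (a). If $M_\mathfrak p\in\mathcal X_\mathfrak p$ for all $\mathfrak p$, an approximation of $M$ is locally a split epimorphism, and hence is a split epimorphism. ∎

The next lemma replaces Wakamatsu's lemma when minimal approximations are unavailable. It does not require $\mathcal X_S$ to be closed under extensions.

**Lemma 2.2.** *Let $\mathcal X$ be resolving, and let $0\to K\to X\xrightarrow{\varphi}M\to0$ be exact with $\varphi$ an $\mathcal X$-approximation.*

(a) *For each $G\in\mathcal X$ there is $u\in\operatorname{End}(X)$ with $\varphi u=\varphi$ whose restriction $v\in\operatorname{End}(K)$ satisfies $\operatorname{Ext}^1(G,v)=0$.*

(b) *Let $R\to S$ be flat, with $S$ henselian local. There is an exact sequence*
$$0\to Y\to W\xrightarrow{\pi}S\otimes M\to0$$
*where $\pi$ is the restriction of $S\otimes\varphi$ to a summand $W$, $\;Y\mid S\otimes K$, and $\operatorname{Ext}_S^{>0}(\mathcal X_S,Y)=0$.*

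*Proof.* (a) Since $\operatorname{Hom}(G,\varphi)$ is onto, $\operatorname{Ext}^1(G,K)$ is identified with the kernel of $\operatorname{Ext}^1(G,\varphi)$. Generators $\xi_1,\dots,\xi_n$ of this kernel define an extension
$$0\to X\xrightarrow{j}E\to G^n\to0$$
with $E\in\mathcal X$. Since $\varphi_*\xi_i=0$, we have $\varphi=\psi j$ for some $\psi:E\to M$. Write $\psi=\varphi g$ and put $u=gj$. Then $\varphi u=\varphi$, and $u_*\xi_i=0$ because $j_*\xi_i=0$.

(b) Choose a decomposition $S\otimes X=W\oplus W'$ such that $S\otimes\varphi$ vanishes on $W'$ and $W$ has as few generators as possible. With $Y=\ker\pi$ we have $S\otimes K=Y\oplus W'$.

Every $w\in\operatorname{End}(W)$ with $\pi w=\pi$ is an automorphism. Indeed, decompose $W=W_1\oplus W_0$ by (F4). Then $\pi(1-w)=0$ gives $\pi(W_0)=0$, so $W_0=0$ by minimality.

Given $G\in\mathcal X$, take $u,v$ as in (a), and let $w$ be the component $W\to W$ of $S\otimes u$. Then $\pi w=\pi$, so $w$ restricts to an automorphism of $Y$. This automorphism factors through $S\otimes v$. Hence $\operatorname{Ext}^1_S(S\otimes G,Y)=0$. Applying this to the syzygies of $G$ gives the higher vanishing. ∎

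## 3. The possible localizations

The following is a case of the key lemma of Mifune and Tanigawa [MT, §2], which simplifies the argument of [T1, §4]. We include the proof for completeness.

**Lemma 3.1.** *Let $0\to Y\to W\to\ell\to0$ be exact over a local ring $(S,\mathfrak n,\ell)$. Suppose $\operatorname{pd}G=\infty$ and $\operatorname{Ext}^{>0}(G,Y)=0$. If $\operatorname{Ext}^{>0}(W,N)=0$, then $\operatorname{id}N<\infty$.*

*Proof.* Let $F$ be the minimal free resolution of $G$. Put $C=\operatorname{Hom}(F,Y)\subseteq D=\operatorname{Hom}(F,W)$, and let $Z^i$ denote the cocycles of $C$. The sequences $0\to Z^i\to C^i\to Z^{i+1}\to0$ are exact for $i\ge0$.

Since $d(D^i)\subseteq\mathfrak nD^{i+1}\subseteq C^{i+1}$, the map $C^i\to Z^{i+1}$ factors through $D^i$. It is therefore killed by $\operatorname{Ext}^{>0}(-,N)$. For $i\geq1$ we obtain exact sequences
$$0\to\operatorname{Ext}^i(C^i,N)\to\operatorname{Ext}^i(Z^i,N)\to\operatorname{Ext}^{i+1}(Z^{i+1},N)\to0.$$
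A chain of surjections of noetherian modules eventually consists of isomorphisms. Each $C^i$ is a sum of a positive number of copies of $Y$, so $\operatorname{Ext}^i(Y,N)=0$ for $i\gg0$. Hence $\operatorname{Ext}^i(\ell,N)=0$ for $i\gg0$. ∎

With Lemma 2.2, the argument of [T1, MT] now applies at any prime of any ring.

**Proposition 3.2.** *Let $\mathcal X\subseteq\operatorname{mod}R$ be contravariantly finite and resolving. Suppose $\mathcal X_\mathfrak p\ne\operatorname{proj}R_\mathfrak p$, and put $S=(R_\mathfrak p)^h$.*

(a) *Every $S$-module $N$ with $\operatorname{Ext}^{>0}_S(\mathcal X_S,N)=0$ has finite injective dimension.*

(b) *Either $\mathcal X_\mathfrak p=\operatorname{mod}R_\mathfrak p$, or $R_\mathfrak p$ is Cohen–Macaulay and $\mathcal X_\mathfrak p=\operatorname{CM}(R_\mathfrak p)$.*

*Proof.* Approximations are surjective because $R\in\mathcal X$. So for each $R$-module $M$, Lemma 2.2(b) gives a sequence
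$$\eta_M:\quad 0\to Y_M\to W_M\to S\otimes M\to0.$$
If $\eta_M$ splits, then $M_\mathfrak p\in\mathcal X_\mathfrak p$ by faithful flatness. For $M=R/\mathfrak p$ the sequence reads $0\to Y\to W\to\ell\to0$, where $\ell$ is the residue field of $S$.

If $Y=0$, then $\ell\in\mathcal X_S$, so every $N$ as in (a) is injective. Thus all $\eta_M$ split and $\mathcal X_\mathfrak p=\operatorname{mod}R_\mathfrak p$.

Suppose $Y\ne0$, and choose a nonfree $G\in\mathcal X_S$. If $s=\operatorname{pd}G$ were finite, Nakayama's lemma would give $\operatorname{Ext}^s(G,Y)\ne0$. So $\operatorname{pd}G=\infty$, and Lemma 3.1 gives (a).

In particular $\operatorname{id}Y<\infty$. By (F1), $S$ is Cohen–Macaulay and $\mathcal X_S\subseteq\operatorname{CM}(S)$, and these properties descend to $R_\mathfrak p$. Conversely, if $M_\mathfrak p$ is MCM, then $\eta_M$ splits by (a) and (F1). ∎

## 4. Extending modules from a localization

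We begin with a standard generic freeness argument.

**Lemma 4.1.** *Let $R_\mathfrak r$ be Cohen–Macaulay of dimension $t$, and let $\mathbf x=x_1,\dots,x_t\in\mathfrak r$ be a system of parameters of $R_\mathfrak r$. Let $M$ be an $R$-module with $M_\mathfrak r$ nonzero and MCM. For general $\mathfrak q\in V(\mathfrak r)$:*

- *$\mathbf x$ is $M_\mathfrak q$-regular;*
- *the $\mathfrak r$-adic filtration of $(M/\mathbf xM)_\mathfrak q$ is finite, with factors free over $(R/\mathfrak r)_\mathfrak q$;*
- *$\operatorname{depth}M_\mathfrak q=t+\operatorname{depth}(R/\mathfrak r)_\mathfrak q$.*

*Proof.* The first two assertions hold at $\mathfrak r$. They concern the vanishing or freeness of finitely many modules, so they hold near $\mathfrak r$. A nonzero iterated extension of copies of one module has the same depth as that module, by the long exact sequence of Ext. This gives the third assertion. ∎

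Fix a compatible pair $(P,Q)$. Each $\mathcal L_\mathfrak q$ is resolving, so $\mathcal X(P,Q)$ is resolving. Both $P$ and $Q$ are closed under specialization. The definitions also give:

**(4.a)** If $\mathfrak r\in\operatorname{Sing}R\setminus Q$, then $V(\mathfrak r)$ is disjoint from $P\cup Q$.

**(4.b)** If $\mathfrak r\notin P$ and $\mathfrak r\notin\operatorname{Sing}R\setminus Q$, then $R_\mathfrak r$ is Cohen–Macaulay and $\mathcal L_\mathfrak r=\operatorname{CM}(R_\mathfrak r)$.

**Lemma 4.2.** *For every $M$, the set $B(M)=\{\mathfrak q\mid M_\mathfrak q\notin\mathcal L_\mathfrak q\}$ is closed.*

*Proof.* We apply the topological Nagata criterion [Ma, Theorem 24.2] to the complement. There are two conditions to check.

First let $\mathfrak r\subseteq\mathfrak q$ and $M_\mathfrak q\in\mathcal L_\mathfrak q$. We show $M_\mathfrak r\in\mathcal L_\mathfrak r$.

- If $\mathfrak q\notin P\cup Q$, then $M_\mathfrak r$ is free.
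- If $\mathfrak q\in Q\setminus P$, then $M_\mathfrak r$ is MCM, and $\mathfrak r$ is regular or belongs to $Q$.
- If $\mathfrak q\in P$, then $\mathfrak r\in P$ or $\mathfrak r$ is minimal. In both cases $\mathcal L_\mathfrak r=\operatorname{mod}R_\mathfrak r$, using (4.a) and (4.b) in the second.

Next let $M_\mathfrak r\in\mathcal L_\mathfrak r$. We show $M_\mathfrak q\in\mathcal L_\mathfrak q$ for general $\mathfrak q\in V(\mathfrak r)$. This is clear if $M_\mathfrak r$ is free or $\mathfrak r\in P$. Otherwise $\mathfrak r\in Q\setminus P$, so $V(\mathfrak r)\subseteq Q$. Lemma 4.1, applied to $M$ and to $R$, gives $\operatorname{depth}M_\mathfrak q=\operatorname{depth}R_\mathfrak q$ for general $\mathfrak q$. This suffices. ∎

**Theorem 4.3.** *For every compatible pair and every prime $\mathfrak p$, we have $\mathcal X(P,Q)_\mathfrak p=\mathcal L_\mathfrak p$.*

The truncation in Case 2 below is modelled on the construction of perverse coherent t-structures [ArB], but needs no dualizing complex.

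*Proof.* Let $N\in\mathcal L_\mathfrak p$. Among the $R$-modules $M$ with $N\mid M_\mathfrak p$ and $\mathfrak p\notin B(M)$, choose one for which the closed set $B(M)$ is minimal. We must show that $B(M)$ is empty.

Suppose not, and let $\mathfrak r$ be a minimal element of $B(M)$. Then $\mathfrak r\notin P$ and $\mathfrak p\notin V(\mathfrak r)$. We obtain a contradiction by constructing $M'$ with
$$M_\mathfrak p\mid M'_\mathfrak p,\qquad B(M')\subseteq B(M)\setminus\{\mathfrak r\}.$$

**Case 1: $\mathfrak r\in\operatorname{Sing}R\setminus Q$.** Let $\xi$ be the class of a sequence $0\to K\to F\to M\to0$ with $F$ free. Let $I\subseteq R$ be the annihilator of $\xi/1\in\operatorname{Ext}^1(M,K)_\mathfrak p$.

Since $R/I$ embeds in this $R_\mathfrak p$-module, every minimal prime $\mathfrak s$ of $I$ lies in $\mathfrak p$ and satisfies $\operatorname{Ext}^1(M,K)_\mathfrak s\ne0$. Thus $M_\mathfrak s$ is a nonfree object of $\mathcal L_\mathfrak s$, so $\mathfrak s\in P\cup Q$. Hence $V(I)\subseteq P\cup Q$, and (4.a) provides an element $a\in I\setminus\mathfrak r$.

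Let $0\to K\to M'\to M\to0$ represent $a\xi$. It splits at $\mathfrak p$, and $M'_\mathfrak r\cong F_\mathfrak r$. Also $B(M')\subseteq B(M)$, because each $\mathcal L_\mathfrak q$ is resolving.

**Case 2: $\mathfrak r\notin\operatorname{Sing}R\setminus Q$.** By (4.b), $A=R_\mathfrak r$ is Cohen–Macaulay and $\mathcal L_\mathfrak r=\operatorname{CM}(A)$. Let $t=\dim A$ and let $\ell$ be the residue field. For $C\in D^b(\operatorname{mod}R)$ write $\Gamma^i(C)=H^i_{\mathfrak rA}(C_\mathfrak r)$.

By minimality of $\mathfrak r$, the module $M_\mathfrak r$ is MCM on the punctured spectrum of $A$. The same holds after completion, by the depth formula for flat local maps. Local duality shows that $\Gamma^i(M)$ has finite length for $i<t$.

Consider the complexes $C\in D^b(\operatorname{mod}R)$ such that:

- $H^{<0}(C)=0$;
- $C_\mathfrak q\simeq M_\mathfrak q$ for all $\mathfrak q\notin V(\mathfrak r)$;
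- $\lambda(C)=\sum_{i<t}\operatorname{length}\Gamma^i(C)$ is finite.

The module $M$ is one of them. Choose $C$ with $\lambda(C)$ minimal. We claim that $\lambda(C)=0$.

Otherwise let $s$ be least with $\Gamma^s(C)\ne0$, so $0\le s<t$. Then
$$\operatorname{Hom}_{D(R)}((R/\mathfrak r)[-s],C)_\mathfrak r\cong\operatorname{Hom}_A(\ell,\Gamma^s(C))\ne0.$$
Choose $\alpha:(R/\mathfrak r)[-s]\to C$ inducing an injection $\ell\to\Gamma^s(C)$, and let $C'$ be its cone. Then $C'$ agrees with $C$ outside $V(\mathfrak r)$, and $\lambda(C')=\lambda(C)-1$.

Also $H^{<0}(C')=0$. This is clear for $s>0$. For $s=0$, the map $R/\mathfrak r\to H^0(C)$ is injective at $\mathfrak r$, hence injective. So $C'$ contradicts minimality, and the claim follows.

Represent $C$ by a bounded above complex $F$ of finitely generated projective modules, and put $M'=\operatorname{coker}(F^{-1}\to F^0)$. There is a triangle
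$$F^{\ge1}\to C\to M'\to F^{\geq1}[1].$$
Since $\operatorname{depth}A=t$, we have $\Gamma^i(F^{\ge1})=0$ for $i\le t$. Hence $\Gamma^i(M')=0$ for $i<t$, so $M'_\mathfrak r$ is MCM.

For $\mathfrak q\notin V(\mathfrak r)$ there is a finite exact sequence
$$0\to M_\mathfrak q\to M'_\mathfrak q\to F^1_\mathfrak q\to F^2_\mathfrak q\to\cdots\to0.$$
Thus $M'_\mathfrak q$ is the direct sum of $M_\mathfrak q$ and a free module. Since $V(\mathfrak r)\subseteq B(M)$, the module $M'$ has the required properties. ∎

**Corollary 4.4.** *Let $R$ be Cohen–Macaulay.*

(a) *$\operatorname{CM}(R)_\mathfrak p=\operatorname{CM}(R_\mathfrak p)$ for every prime $\mathfrak p$.*

(b) *If $R$ is local, then $\operatorname{CM}(R)_{R^h}=\operatorname{CM}(R^h)$.*

*Proof.* (a) Apply Theorem 4.3 to $(\varnothing,\operatorname{Sing}R)$.

(b) The inclusion $\subseteq$ is clear. Let $N\in\operatorname{CM}(R^h)$. By (F3), $N\cong R^h\otimes_SN_0$ for some $S=T_\mathfrak n$ with $T=R[z]/(f)$, and $N_0$ is MCM over $S$. The ring $T$ is Cohen–Macaulay, so (a) gives $X\in\operatorname{CM}(T)$ with $N_0\mid X_\mathfrak n$.

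As $T$ is finite free over $R$, a system of parameters of $R$ is also one at every maximal ideal of $T$. Hence $X$ is MCM over $R$.

We finish with the usual separability argument. In $S[y]$ write $f(y)=(y-z)g(y)$. Since $g(z)=f'(z)$ is a unit, $S\otimes_RT\cong S\times S[y]/(g)$. Tensoring with $X$ over $T$ gives $X_\mathfrak n\mid S\otimes_RX$. Therefore $N\mid R^h\otimes_RX$. ∎

## 5. Proof of Theorem B

Takahashi [T2] showed that an MCM module over $\widehat R$ which is free on the punctured spectrum is a summand of a completed module. We use the same syzygy device over an endomorphism ring, which allows us to drop the freeness assumption for the canonical module.

**Lemma 5.1.** *Let $\Lambda$ be a module-finite algebra over a ring $A$, and let $H$ be a $\Lambda$-module. Let $\mathbf x=x_1,\dots,x_d\in A$ be an $H$-regular sequence annihilating $\operatorname{Ext}_\Lambda^{>0}(H,-)$. If $Z$ is any $d$th syzygy of $H/\mathbf xH$, then $H\mid Z\oplus\Lambda^n$ for some $n$.*

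*Proof.* Put $H_i=H/(x_1,\dots,x_i)H$. We show that $H_i$ has a projective resolution whose $i$th syzygy $C$ satisfies $H\mid C$ and $\mathbf x\operatorname{Ext}^{>0}(C,-)=0$. Schanuel's lemma then finishes the proof. The case $i=0$ is the hypothesis.

Let $F$ be such a resolution of $H_{i-1}$, with syzygy sequence $0\to C'\to F_{i-1}\to C\to0$. The cone of $x_i:F\to F$ resolves $H_i$. Its $i$th syzygy is
$$(C'\oplus F_{i-1})/\{(x_ic,-c)\mid c\in C'\}.$$
This is the pushout of the syzygy sequence along $x_i:C'\to C'$. Since $x_i$ kills $\operatorname{Ext}^1(C,C')$, it is isomorphic to $C\oplus C'$, which has both required properties. ∎

**Proposition 5.2.** *Let $R$ be Cohen–Macaulay local with Gorenstein formal fibres, and let $\omega$ be the canonical module of $\widehat R$. Then $\omega\mid\widehat X$ for some $X\in\operatorname{CM}(R)$.*

*Proof.* We use induction on $d=\dim R$. If $d=0$, then $R=\widehat R$. Assume $d>0$.

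For $X\in\operatorname{CM}(R)$, let $J(X)$ be the image of the composition map
$$\operatorname{Hom}(\widehat X,\omega)\otimes_{\widehat R}\operatorname{Hom}(\omega,\widehat X)\to\operatorname{End}(\omega)=\widehat R.$$
It consists of the elements whose action on $\omega$ factors through some $\widehat X^n$. Its formation commutes with flat base change, and $J(X\oplus X')=J(X)+J(X')$. Since $\widehat R$ is noetherian, we can choose $X$ with $R\mid X$ such that $J(X)$ contains every $J(X')$.

**Step 1: $J(X)$ lies in no nonmaximal prime of $\widehat R$.** Let $\mathfrak P$ be nonmaximal. Put $\mathfrak p=\mathfrak P\cap R\neq\mathfrak m$, and let $B$ be the completion of $\widehat R_\mathfrak P$.

Both flat maps $R_\mathfrak p\to\widehat R_\mathfrak P\to B$ have Gorenstein fibres. For the second, this holds because $\widehat R_\mathfrak P$ is a quotient of a regular local ring. By [Ma, Theorem 23.4], the composite has Gorenstein fibres. It factors through the faithfully flat map $\widehat{R_\mathfrak p}\to B$. Consequently $R_\mathfrak p$ has Gorenstein formal fibres, and $\widehat{R_\mathfrak p}\to B$ has Gorenstein closed fibre.

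Induction and Corollary 4.4(a) give $X'\in\operatorname{CM}(R)$ with $\omega_{\widehat{R_\mathfrak p}}\mid\widehat{R_\mathfrak p}\otimes_RX'$. By (F2),
$$B\otimes_{\widehat R}\omega\cong\omega_B\cong B\otimes_{\widehat{R_\mathfrak p}}\omega_{\widehat{R_\mathfrak p}}$$
is a summand of $B\otimes_RX'$. Thus $J(X')B=B$, and $J(X)\not\subseteq\mathfrak P$.

**Step 2: descent through a module of finite length.** By Step 1, $J(X)$ contains a system of parameters $\mathbf x$ of $R$. The module $M=\omega/\mathbf x\omega$ has finite length, so it is a finitely generated $R$-module with $\widehat M=M$.

Starting with $Z_0=M$, choose generators of $\operatorname{Hom}_R(X,Z_i)$ to form sequences
$$0\to Z_{i+1}\to X^{n_i}\to Z_i\to0.$$
They are exact because $R\mid X$, and they remain exact under $\operatorname{Hom}_R(X,-)$. By the depth lemma, $Z=Z_d$ is MCM. Put $\Lambda=\operatorname{End}_{\widehat R}(\widehat X)$. Then $\operatorname{Hom}(\widehat X,\widehat Z)$ is a $d$th syzygy of the right $\Lambda$-module $\operatorname{Hom}(\widehat X,M)$.

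Let $H=\operatorname{Hom}(\widehat X,\omega)$. Since $\operatorname{Ext}^{>0}(\widehat X,\omega)=0$, the sequence $\mathbf x$ is $H$-regular and $H/\mathbf xH\cong\operatorname{Hom}(\widehat X,M)$. Since $x_i\in J(X)$, multiplication by $x_i$ on $H$ factors through a free $\Lambda$-module. Lemma 5.1 gives
$$\operatorname{Hom}(\widehat X,\omega)\ \big|\ \operatorname{Hom}(\widehat X,\widehat Z\oplus\widehat X^n)$$
as $\Lambda$-modules. Multiplying by the idempotent of $\Lambda$ belonging to the summand $\widehat R$ of $\widehat X$, we get $\omega\mid\widehat Z\oplus\widehat X^n$. ∎

*Proof of Theorem B.* Put $S=R^h$, $d=\dim R$ and $\omega=\omega_{\widehat R}$. The implication (1)⇒(2) is trivial.

**(2)⇒(3).** We may assume $d>0$. Lemma 2.2(b) gives $0\to Y\to W\to k\to0$ over $S$, with $W$ MCM and $\operatorname{Ext}^{>0}_S(S\otimes\Omega_R^dk,Y)=0$. Hence $\operatorname{id}Y<\infty$.

Thus $\widehat Y$ has a finite resolution by finite sums of copies of $\omega$ [BH, 3.3.28]. So there is an integer $\chi$ such that
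$$\operatorname{length}\widehat Y_\mathfrak N=\chi\cdot\operatorname{length}\omega_\mathfrak N$$
for all minimal primes $\mathfrak N$ of $\widehat R$. Since $d>0$, we have $\widehat Y_\mathfrak N=\widehat W_\mathfrak N$, and this is nonzero for some $\mathfrak N$. Hence $\chi>0$, and $\widehat Y$ has full support.

Let $\mathfrak P\in\operatorname{Spec}\widehat R$ contract to $\mathfrak q\subset S$ and $\mathfrak p\subset R$. The module $\widehat R_\mathfrak P\otimes_{S_\mathfrak q}Y_\mathfrak q$ is nonzero and has finite injective dimension. By (F2), $\widehat R_\mathfrak P/\mathfrak q\widehat R_\mathfrak P$ is Gorenstein. Since $R\to S$ is ind-étale, $\mathfrak qS_\mathfrak q=\mathfrak pS_\mathfrak q$. This proves (3).

**(3)⇒(4).** Take $X$ from Proposition 5.2, and decompose $S\otimes X=\bigoplus N_i$ into indecomposables. Each $\operatorname{End}(N_i)$ is local, and so is its completion $\operatorname{End}(\widehat{N_i})$. By Krull–Schmidt, $\omega\cong\widehat{N_i}$ for some $i$. This $N_i$ is a canonical module of $S$.

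**(4)⇒(1).** By [AB] and Corollary 4.4(b), the category $\operatorname{CM}(R)_S=\operatorname{CM}(S)$ is contravariantly finite. Apply Lemma 2.1(b) and then Lemma 2.1(a). ∎

## 6. Proof of Theorem A

The next lemma explains condition (G2). Its method is that of Nagata-type criteria for Gorenstein loci; compare [GM].

**Lemma 6.1.** *Let $R_\mathfrak r$ be Cohen–Macaulay of dimension $t$, and let $K$ be an $R$-module. For general $\mathfrak q\in V(\mathfrak r)$ the following holds, with $S=(R_\mathfrak q)^h$ and $\bar S=S/\mathfrak rS$. For every nonzero $Y\mid S\otimes K$,*
$$\operatorname{id}_SY<\infty\iff \operatorname{Ext}_S^{t+1}(\bar S,Y)=0\ \text{ and }\ (R/\mathfrak r)_\mathfrak q\text{ is Gorenstein}.$$

*Proof.* Take $\mathfrak q$ so general that Lemma 4.1 holds for $M=R$, and that $\operatorname{Ext}^i_R(R/\mathfrak r,K)_\mathfrak q$ is free over $(R/\mathfrak r)_\mathfrak q$ for $0\le i\le t$. Then $E^i=\operatorname{Ext}^i_S(\bar S,Y)$ is $\bar S$-free for $i\le t$, and $\operatorname{depth}S-\operatorname{depth}\bar S=t$. By (F1), $\operatorname{id}Y<\infty$ implies $E^{t+1}=0$. So we may assume $E^{t+1}=0$ throughout.

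Consider the sequence
$$0\to\mathfrak rS/\mathbf xS\to S/\mathbf xS\to\bar S\to0.$$
Its first term has a finite filtration by free $\bar S$-modules, and its middle term has projective dimension $t$. Hence $E^i=0$ implies $E^{i+1}=0$ for $i>t$. It follows that $E^i=0$ for all $i>t$.

Thus $\mathbf R\!\operatorname{Hom}_S(\bar S,Y)$ is bounded with $\bar S$-free cohomology, so it is isomorphic to $\bigoplus_{i=0}^tE^i[-i]$ in $D(\bar S)$. With $\ell$ the residue field, adjunction gives
$$\operatorname{Ext}^j_S(\ell,Y)\cong\bigoplus_{i=0}^t\operatorname{Ext}^{j-i}_{\bar S}(\ell,E^i).$$
Since $Y\ne0$, some $E^i$ is nonzero. So these groups vanish for $j\gg0$ exactly when $\bar S$ is Gorenstein. Finally, $\bar S$ is the henselization of $(R/\mathfrak r)_\mathfrak q$. ∎

### Every subcategory comes from an admissible pair

Let $\mathcal X$ be contravariantly finite and resolving. Define
$$P=\{\mathfrak p\in\operatorname{Spec}^+R\mid\mathcal X_\mathfrak p=\operatorname{mod}R_\mathfrak p\},\qquad Q=\{\mathfrak p\in\operatorname{Sing}R\mid\mathcal X_\mathfrak p\ne\operatorname{proj}R_\mathfrak p\}.\tag{$*$}$$

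*Saturation.* Let $\mathfrak p\subseteq\mathfrak q$, so that $\mathcal X_\mathfrak p=(\mathcal X_\mathfrak q)_\mathfrak p$. Suppose $\mathfrak p$ has positive height. Clearly $\mathfrak q\in P$ implies $\mathfrak p\in P$. If $\mathfrak q\notin P$, then by Proposition 3.2 every object of $\mathcal X_\mathfrak p$ is free or MCM. This excludes the residue field, so $\mathfrak p\notin P$.

Suppose $\mathfrak p$ is singular. Clearly $\mathfrak q\notin Q$ implies $\mathfrak p\notin Q$. If $\mathfrak q\in Q$, then by Proposition 3.2, $\mathcal X_\mathfrak q$ contains a syzygy of $(R/\mathfrak p)_\mathfrak q$. This syzygy is not free at $\mathfrak p$, so $\mathfrak p\in Q$.

*Compatibility and (G1).* The inclusion $P\cap\operatorname{Sing}R\subseteq Q$ is clear. Recall that $\operatorname{CM}=\operatorname{mod}$ over artinian local rings and $\operatorname{CM}=\operatorname{proj}$ over regular ones. Proposition 3.2 therefore shows that $(P,Q)$ is compatible and that $\mathcal X_\mathfrak q=\mathcal L_\mathfrak q$ for all $\mathfrak q$. By Lemma 2.1(c), $\mathcal X=\mathcal X(P,Q)$ and each $\mathcal L_\mathfrak q$ is contravariantly finite. Theorem B gives (G1).

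*Condition (G2).* Let $\mathfrak p\in\operatorname{Spec}^+R\setminus P$, so $V(\mathfrak p)\cap P=\varnothing$. We may assume that $V(\mathfrak p)$ meets $Q$, and then $R_\mathfrak p$ is Cohen–Macaulay. Let $K$ be the kernel of an $\mathcal X$-approximation of $R/\mathfrak p$.

For $\mathfrak q\in V(\mathfrak p)\cap Q$ and $S=(R_\mathfrak q)^h$, Lemma 2.2(b) and Proposition 3.2(a) give a sequence
$$0\to Y\to W\to S/\mathfrak pS\to0$$
with $W$ MCM, $Y\mid S\otimes K$ and $\operatorname{id}Y<\infty$. Since $\mathfrak p$ has positive height, $S/\mathfrak pS$ is not MCM, so $Y\ne0$. By Lemma 6.1, $(R/\mathfrak p)_\mathfrak q$ is Gorenstein for all such $\mathfrak q$ in a nonempty open subset of $V(\mathfrak p)$. This is (G2).

### Injectivity

By Theorem 4.3, formula $(*)$ recovers any compatible pair from $\mathcal X(P,Q)$. Here we use that a singular Cohen–Macaulay local ring has a nonfree MCM module, namely a high syzygy of its residue field.

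### Every admissible pair gives a contravariantly finite subcategory

Let $(P,Q)$ be admissible and put $\mathcal X=\mathcal X(P,Q)$. Theorem 4.3 gives $\mathcal X_\mathfrak q=\mathcal L_\mathfrak q$. By (G1) and Theorem B, each $\mathcal L_\mathfrak q$ is contravariantly finite.

Fix a module $M$. For a surjection $\varphi:X\to M$ with $X\in\mathcal X$, put
$$D(\varphi)=\{\mathfrak q\mid\varphi_\mathfrak q\text{ is not an }\mathcal L_\mathfrak q\text{-approximation}\}.$$
Surjectivity gives $D(\varphi)\subseteq P\cup Q$. Choose $\varphi$ so that the closure $\overline{D(\varphi)}$ is minimal. By Lemma 2.1(a), it suffices to show that this set is empty.

Suppose not, and let $\mathfrak r$ be the generic point of one of its irreducible components. Lemma 2.1(b) gives $\psi:X'\to M$ with $X'\in\mathcal X$ and $\psi_\mathfrak r$ an $\mathcal L_\mathfrak r$-approximation. Replacing $\varphi$ by $(\varphi,\psi)$ can only shrink $D(\varphi)$, so by minimality it leaves the closure unchanged. We may therefore assume $\mathfrak r\notin D(\varphi)$.

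**Claim.** *A general $\mathfrak q\in V(\mathfrak r)$ does not lie in $D(\varphi)$.*

The claim puts $D(\varphi)$ inside the union of the other components and a proper closed subset of $V(\mathfrak r)$. That closed set misses $\mathfrak r$, a contradiction. So it remains to prove the claim.

If $\mathcal L_\mathfrak r=\operatorname{mod}R_\mathfrak r$, then $\varphi$ splits at $\mathfrak r$, hence near $\mathfrak r$. If $\mathfrak r\in\operatorname{Sing}R\setminus Q$, the claim follows from (4.a).

In the remaining case, (4.b) shows that $R_\mathfrak r$ is Cohen–Macaulay of dimension $t>0$, with $\mathcal L_\mathfrak r=\operatorname{CM}(R_\mathfrak r)$ and $\mathfrak r\notin P$. Hence $V(\mathfrak r)\cap P=\varnothing$, and only primes $\mathfrak q\in Q$ need attention.

Let $K=\ker\varphi$. Apply Lemma 2.2(a) over $R_\mathfrak r$, taking $G$ to be the $t$th syzygy of the residue field. The resulting endomorphism and its properties extend to a neighbourhood of $\mathfrak r$. Thus there are $f\notin\mathfrak r$ and $u\in\operatorname{End}(X_f)$, with restriction $v\in\operatorname{End}(K_f)$, such that
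$$\varphi_fu=\varphi_f,\qquad\operatorname{Ext}^{t+1}_{R_f}((R/\mathfrak r)_f,v)=0.$$
After shrinking the neighbourhood, the conclusions of Lemma 6.1 and (G2) hold on it as well.

Let $\mathfrak q\in V(\mathfrak r)\cap Q$ with $f\notin\mathfrak q$, and put $S=(R_\mathfrak q)^h$. Use (F4) to decompose $S\otimes K=K_1\oplus K_0$ with respect to $v$. On $\operatorname{Ext}_S^{t+1}(S/\mathfrak rS,K_1)$, the map $v$ acts both bijectively and as zero, so this module vanishes. Since $(R/\mathfrak r)_\mathfrak q$ is Gorenstein, Lemma 6.1 shows that $K_1$ is zero or has finite injective dimension.

Let $\varepsilon\in\operatorname{Ext}^1_S(S\otimes M,S\otimes K)$ be the class of the extension defined by $S\otimes\varphi$. The equation $\varphi_fu=\varphi_f$ gives $(1-v)_*\varepsilon=0$. Since $1-v$ is bijective on $K_0$, the class $\varepsilon$ lies in $\operatorname{Ext}^1_S(S\otimes M,K_1)$.

By (F1), $\operatorname{Ext}_S^1(G,K_1)=0$ for every $G\in\operatorname{CM}(S)$. So $\varepsilon$ pulls back to zero along every map $G\to S\otimes M$, and every such map factors through $S\otimes\varphi$. By Lemma 2.1(a), $\varphi_\mathfrak q$ is a $\operatorname{CM}(R_\mathfrak q)$-approximation. This proves the claim and Theorem A. ∎

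## 7. Consequences and examples

*Proof of Corollary C.* The subcategories $\operatorname{proj}R$ and $\operatorname{mod}R$ are always contravariantly finite and resolving. Now combine Proposition 3.2 at the maximal ideal with Theorem B. ∎

*Proof of Corollary D.* Any two maximal ideals of $R$ contain a common nonzero prime. Over an algebraically closed field, this holds because any two points of an irreducible variety lie on an irreducible curve [Mu, §6]. In general, pass to an irreducible component over the algebraic closure and contract along the resulting integral extension of domains.

Hence $P$ is either empty or all of $\operatorname{Spec}^+R$. The second choice forces $Q=\operatorname{Sing}R$ and gives $\operatorname{mod}R$.

Suppose $P=\varnothing$. Since $\operatorname{Sing}R$ is closed, its saturated subsets are the unions of its connected components. Since $R$ is excellent, the only remaining condition is that $Q$ lie in the Cohen–Macaulay locus. This gives $2^c$ choices. ∎

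**Example 7.1.** Over a Dedekind domain, $Q=\varnothing$ and $P$ is an arbitrary set of nonzero primes. The category $\mathcal X(P,\varnothing)$ consists of the modules whose torsion submodule is supported in $P$. In particular, $\operatorname{mod}\mathbb Z$ has $2^{\aleph_0}$ contravariantly finite resolving subcategories. So the dimension hypothesis in Corollary D is needed.

**Example 7.2.** Condition (G2) cannot be omitted, and contravariant finiteness cannot be checked on local rings. Apply Hochster's construction [Ho] to countably many copies of $\mathbb C[t^3,t^4,t^5]$ and its singular point. It gives a one-dimensional noetherian domain $D$ with infinitely many maximal ideals. At each of them, the local ring is essentially of finite type over a field and is not Gorenstein.

The pair $(\varnothing,\operatorname{Sing}D)$ is admissible, so $\operatorname{CM}(D)$ is contravariantly finite.

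Now let $R=D[z]$. Every local ring of $R$ is excellent and Cohen–Macaulay with a canonical module. However, (G2) fails for $(\varnothing,\operatorname{Sing}R)$ at $\mathfrak p=(z)$. Indeed, the singular primes $(\mathfrak m,z)$, with $\mathfrak m$ maximal in $D$, are dense in $V(\mathfrak p)$, and no $D_\mathfrak m$ is Gorenstein. Hence $\operatorname{CM}(R)$ is not contravariantly finite, although $\operatorname{CM}(R_\mathfrak q)$ is for every prime $\mathfrak q$.

## References

[AB] M. Auslander, R.-O. Buchweitz, *The homological theory of maximal Cohen–Macaulay approximations*, Mém. Soc. Math. France 38 (1989), 5–37.

[ArB] D. Arinkin, R. Bezrukavnikov, *Perverse coherent sheaves*, Mosc. Math. J. 10 (2010), 3–29.

[BH] W. Bruns, J. Herzog, *Cohen–Macaulay rings*, revised edition, Cambridge Univ. Press, 1998.

[DT] H. Dao, R. Takahashi, *Classification of resolving subcategories and grade consistent functions*, Int. Math. Res. Not. (2015), 119–149.

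[FFGR] R. Fossum, H.-B. Foxby, P. Griffith, I. Reiten, *Minimal injective resolutions with applications to dualizing modules and Gorenstein modules*, Publ. Math. IHÉS 45 (1975), 193–215.

[FT] H.-B. Foxby, A. Thorup, *Minimal injective resolutions under flat base change*, Proc. Amer. Math. Soc. 67 (1977), 27–31.

[GM] S. Greco, M. G. Marinari, *Nagata's criterion and openness of loci for Gorenstein and complete intersection*, Math. Z. 160 (1978), 207–216.

[Hi] V. Hinich, *Rings with approximation property admit a dualizing complex*, Math. Nachr. 163 (1993), 289–296.

[Ho] M. Hochster, *Non-openness of loci in Noetherian rings*, Duke Math. J. 40 (1973), 215–219.

[LW] G. Leuschke, R. Wiegand, *Cohen–Macaulay representations*, Amer. Math. Soc., 2012.

[Ma] H. Matsumura, *Commutative ring theory*, Cambridge Univ. Press, 1986.

[MT] Y. Mifune, G. Tanigawa, *Contravariantly finite resolving subcategories over commutative local rings are trivial ones*, arXiv:2608.25626 (2026).

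[Mu] D. Mumford, *Abelian varieties*, Oxford Univ. Press, 1970.

[Ra] M. Raynaud, *Anneaux locaux henséliens*, Lecture Notes in Math. 169, Springer, 1970.

[Ro] C. Rotthaus, *Descent of the canonical module in rings with the approximation property*, Proc. Amer. Math. Soc. 124 (1996), 1713–1717.

[T1] R. Takahashi, *Contravariantly finite resolving subcategories over commutative rings*, Amer. J. Math. 133 (2011), 417–436.

[T2] R. Takahashi, *Classifying thick subcategories of the stable category of Cohen–Macaulay modules*, Adv. Math. 225 (2010), 2076–2116.
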